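\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{amssymb,amsmath,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rema}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[First-order deformations: a short proof]{A short proof of the classification of first-order deformations of freely generated vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

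\begin{abstract}
Let $V$ be a grading-restricted vertex algebra freely generated by finitely many elements of positive weights. A theorem of Kovalchuk and Qi states that the classes in Huang's cohomology $H^2_{1/2}(V,V)$ are represented by those deformations of the singular products of the generators that satisfy a commutator condition on triples of generators. We give a short algebraic proof. One recursion defines all the deformed modes. We show that the error in their commutator formula lowers the standard filtration by $k$ steps, for every $k$. The statement for $k$ makes a truncated Rees module into a vertex algebra, and a brief computation in this vertex algebra gives the statement for $k+1$. The proof also identifies the coboundaries.
\end{abstract}

\maketitle

\section{Introduction}

When an algebra is given by generators and relations, one hopes to find its deformations by deforming the relations. The deformed relations must be compatible with one another, and the problem is to show that a short list of evident compatibilities is sufficient. For enveloping algebras the list consists of the Jacobi identity, and its sufficiency is the Poincar\'e--Birkhoff--Witt theorem.

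For a grading-restricted vertex algebra $V$, Huang \cite{H1,H2} constructed a cohomology $H^2_{1/2}(V,V)$ that classifies the first-order deformations $Y+tY_1$ of the vertex operator. Kovalchuk and Qi \cite[Theorem 5.13]{KQ} reduced its computation to finite-dimensional linear algebra when $V$ is freely generated by a finite set $S$ of elements of positive weights. Write $Y_1(u,z)=\sum_n u^{def}_nz^{-n-1}$. Their theorem says that the cohomology classes are represented by the skew-symmetric families of vectors $a^{def}_jb$ ($a,b\in S$, $j\geq0$) that satisfy the \emph{commutator condition}
\begin{equation}\label{CC}
[a^{def}_m,b_n]c+[a_m,b^{def}_n]c=\sum_{j\geq0}\binom mj\Big((a^{def}_jb)_{m+n-j}c+(a_jb)^{def}_{m+n-j}c\Big)
\end{equation}
for $a,b,c\in S$ and $m,n\geq 0$. The terms that involve composite vectors are computed recursively from the family. The proof occupies Sections 3--5 of \cite{KQ}. It analyzes a cocycle equation for rational functions of many variables, and proves commutator formulas and convergence in a joint induction. The recent paper \cite{LQ} still refers to this proof.

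The closest earlier result is the PBW theorem of De Sole and Kac \cite{DK} for non-linear Lie conformal algebras over $\C$. They extend the normally ordered product and the $\lambda$-bracket to a tensor algebra, and verify each axiom of a vertex algebra modulo a filtered subspace of relations. A different deformation theory, based on the chiral operad, is developed in \cite{BDHK}, and an order-by-order obstruction theory in that setting is given in \cite{BN}.

This paper proves the theorem of Kovalchuk and Qi (Theorem \ref{main}) without using the results of \cite{KQ,DK,BDHK,BN}. Apart from Huang's description of $H^2_{1/2}(V,V)$, we need only the basic identities of vertex algebras and the standard existence theorem for local fields.

The difficulty in a direct induction is that a structure known only on vectors of small degree is not a vertex algebra, so every identity for composite fields has to be proved again by hand. We use a different induction. Suppose that the commutator formula for the generators holds on \emph{all} vectors, up to an error that lowers the filtration by $k$ steps. Then the Rees module modulo $\hbar^k$ is a vertex algebra by the existence theorem, and all identities for composite fields hold to the same accuracy. Singular products lower the filtration by one more step. This gain, together with the commutator condition, improves $k$ to $k+1$.

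Several ingredients are borrowed. Building the action recursively on a symmetric algebra is the classical proof of the PBW theorem \cite[\S17.4]{Hu}. Proving a PBW theorem order by order in a Rees parameter is the method of Braverman and Gaitsgory \cite{BG}. Our recursion, and the use of a Bianchi identity to show that a curvature vanishes, follow the pattern of Fedosov's construction \cite{F}. The filtration is Li's \cite{L}. The Dong--Li lemma, which underlies the existence theorem, is considered as a possible shortcut and set aside in \cite[Remark 5.11]{KQ}. The truncated Rees modules are what allow us to use it.

One point concerns the statement itself. Condition \eqref{CC} has a meaning only after the recursion for composite vectors is fixed. We use the same identities as \cite{KQ} and the same values on pairs of generators. However, one formula of \cite{KQ}, for negative modes acting on monomials of length at least two, does not produce a cocycle as printed (Section \ref{sl2}). Our recursion replaces it. See Remark \ref{compare} for the comparison.

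Section 2 collects the prerequisites. Section 3 gives the recursion, and Section 4 proves that it defines a vertex algebra. Section 5 deduces the classification and, as a by-product, the convergence of products of $Y$ and $Y_1$. Section 6 contains two examples.

\section{Preliminaries}

\subsection{Vertex algebras}
We write $\N=\{0,1,2,\dots\}$. A \emph{field} on a vector space $W$ is a series $a(z)=\sum_{n\in\Z}a_nz^{-n-1}$ of operators with $a(z)w\in W((z))$ for all $w\in W$. Its regular part $a^+(z)$ and singular part $a^-(z)$ are the sums over $n<0$ and $n\geq0$. The normally ordered product of two fields is the field $\no{a(z)b(z)}=a^+(z)b(z)+b(z)a^-(z)$.

In a vertex algebra with vacuum $\one$, translation operator $D$ and vertex operators $Y(u,z)=\sum_nu_nz^{-n-1}$, we have $[D,u_n]=-nu_{n-1}$ and
\begin{align}
[u_m,v_n]&=\sum_{j\geq0}\binom mj(u_jv)_{m+n-j},\label{comm}\\
Y(u_{-k-1}v,z)&=\frac1{k!}\,\no{\big(\partial_z^kY(u,z)\big)Y(v,z)}\qquad(k\in\N),\label{iter}\\
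v_ju&=\sum_{i\geq0}(-1)^{i+j+1}\frac{D^i}{i!}\,u_{i+j}v;\label{skew}
\end{align}
see \cite[Section 3.1]{LL}. A vertex algebra is \emph{over} a commutative $\C$-algebra $A$ if it is an $A$-module and $Y$ is $A$-bilinear. It is \emph{graded} if it has a $\Z$-grading by weights with $\wt\one=0$ and $\wt u_nv=\wt u+\wt v-n-1$.

\begin{thm}[Existence theorem {\cite{FKRW,MP}; see \cite[Theorem 5.7.1]{LL}}]\label{exist}
Let $W$ be a vector space with a vector $\one$ and an operator $D$ such that $D\one=0$. Suppose given a family of fields on $W$ such that, for any members $a(z)$ and $b(z)$,
\[a(z)\one\in W[[z]],\qquad [D,a(z)]=\partial_za(z),\qquad (z-w)^N[a(z),b(w)]=0\ \text{ for large }N.\]
Suppose that $W$ is spanned by the products of their modes applied to $\one$. Then $W$ has a unique vertex algebra structure with vacuum $\one$ and translation operator $D$ such that $Y(a_{-1}\one,z)=a(z)$ for every member $a(z)$.
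\end{thm}

If $W$ is an $A$-module and all the operators are $A$-linear, we may add the elements of $A$ to the family as constant fields. It is then enough that the products span $W$ over $A$, and \eqref{iter} shows that $W$ is a vertex algebra over $A$.

\subsection{Freely generated vertex algebras and symmetrization}
Throughout, $V$ is a graded vertex algebra over $\C$, freely generated by a finite set $S$ of homogeneous elements of positive weights. This means that the ordered monomials in the modes $a_n$ ($a\in S$, $n<0$), applied to $\one$, form a basis of $V$.

Let $L=L_{<0}\oplus L_{\geq0}$ be the vector space whose basis consists of the \emph{symbols} $a(n)$ ($a\in S$, $n\in\Z$), split according to the sign of $n$. Put
\[\wt a(n)=\wt a-n-1,\qquad \deg a(n)=\wt a,\qquad Da(n)=-n\,a(n-1).\]
Note that $D$ preserves both summands and the degree. Let $P=\Sym(L_{<0})$. We write $\one$ for its unit and $a$ for $a(-1)$. Weight and degree extend additively to monomials, and $D$ extends to a derivation of $P$.

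Let $A$ be a commutative $\C$-algebra and $P_A=A\otimes P$. Let $E_N\subset P_A$ be the $A$-span of the monomials of degree at most $N$. Then $E_N=0$ for $N<0$, and every vector of weight $N$ lies in $E_N$. An operator $X$ on $P_A$ has \emph{order} $\leq d$ if $XE_N\subset E_{N+d}$ for all $N$.

\begin{nota}
The powers $y^p$, $y\in L_{<0}$, span $\Sym^p(L_{<0})$, and we write formulas for powers only. A formula with $p$ occurrences of $y$ in each term is equivalent to its polarization, in which these occurrences are replaced by symbols $y_1,\dots,y_p$ and the result is averaged over all orders. Degrees are always counted in the polarized form.

Let $\ell(x)$ be multiplication on $P_A$ by the $L_{<0}$-component of $x\in L$. For a symbol $x$, put $\epsilon(x)=1$ if $x\in L_{<0}$ and $\epsilon(x)=0$ otherwise. If $T:L\to\End P_A$ is linear and $T(y)y^{p+1}=0$ for all $y\in L_{<0}$, then differentiation in $y$ gives
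\begin{equation}\label{polar}
T(y)\,\ell(x)\,y^p=-\frac{\epsilon(x)}{p+1}\,T(x)\,y^{p+1}.
\end{equation}
\end{nota}

\begin{lemma}\label{symm}
Let $a(n)$ act on $V$ as $a_n$. The map $\sigma:P\to V$, $y^p\mapsto y^p\one$, is a linear isomorphism that preserves weights and commutes with $D$.
\end{lemma}

\begin{proof}
Only the bijectivity needs proof. Let $F_N\subset V$ be spanned by the vectors $x_1\cdots x_p\one$, where the $x_i$ are symbols of total degree at most $N$. For $a,b\in S$ and $j\geq0$, the vector $a_jb$ has weight less than $\deg a+\deg b$, so it is a combination of basis monomials of degree less than $\deg a+\deg b$. By \eqref{comm} and \eqref{iter}, exchanging two adjacent factors therefore changes $x_1\cdots x_p\one$ by an element of $F_{N-1}$. Modulo $F_{N-1}$, this vector is thus zero if some $x_i$ lies in $L_{\geq0}$, and equals $\sigma(x_1\cdots x_p)$ otherwise. By induction on $N$, $\sigma$ is onto. Since $V$ is freely generated, the weight spaces of $P$ and $V$ have the same finite dimensions.
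\end{proof}

\subsection{Cocycles and coboundaries}
Let $V^t=\C[t]/(t^2)\otimes V$. A \emph{cocycle} is a linear map $Y_1:V\otimes V\to V((z))$ such that $Y^t=Y+tY_1$ makes $V^t$ a graded vertex algebra over $\C[t]/(t^2)$, with the grading, vacuum and translation operator of $V$. We call a linear map $\phi:V\to V$ \emph{admissible} if it preserves weights, commutes with $D$ and kills $\one$. A \emph{coboundary} is a cocycle of the form
\[Y_\phi(u,z)v=Y(\phi(u),z)v+Y(u,z)\phi(v)-\phi(Y(u,z)v)\]
with $\phi$ admissible. For every cocycle $Y_1$, the map $1+t\phi$ is an isomorphism from $(V^t,Y^t+tY_\phi)$ to $(V^t,Y^t)$.

By \cite{H2} and its addendum, $H^2_{1/2}(V,V)$ is the space of cocycles modulo coboundaries, where $Y_1$ corresponds to the cochain given by $Y_1(u,z_1)Y(v,z_2)\one$. This description is also the starting point of \cite{KQ}.

\section{The recursive construction}

In Sections 3 and 4, $A$ is any commutative $\C$-algebra. Only the set $S$ and its weights are used, and the notation $u_n$ refers to the operators on $P_A$ defined below.

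\subsection{Modes of the composite fields}

\begin{defn}
An \emph{OPE datum} over $A$ is a family of vectors $\gamma_j(a,b)\in P_A$ ($a,b\in S$, $j\in\N$), of weight $\wt a+\wt b-j-1$, such that
\begin{equation}\label{datum}
\gamma_j(b,a)=\sum_{i\geq0}(-1)^{i+j+1}\frac{D^i}{i!}\,\gamma_{i+j}(a,b).
\end{equation}
\end{defn}

Because of their weights, only finitely many of these vectors are nonzero, and
\begin{equation}\label{drop}
\gamma_j(a,b)\in E_{\deg a+\deg b-1}.
\end{equation}

Fix an OPE datum. Let $\rho:L\to\End_AP_A$ be a \emph{homogeneous} linear map, meaning that $\rho(x)$ raises weights by $\wt x$ for each symbol $x$. Then $a(z)=\sum_n\rho(a(n))z^{-n-1}$ is a field. Put $y(z)=\partial_z^ka(z)/k!$ for $y=a(-k-1)$, and extend linearly to $L_{<0}$. Note that
\[(Dy)(z)=\partial_zy(z),\qquad y^+(z)=\rho(e^{zD}y).\]
Define fields $\Y(u,z)=\sum_nu_nz^{-n-1}$, $A$-linearly in $u\in P_A$, by
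\begin{equation}\label{fields}
\Y(\one,z)=1,\qquad \Y(y^{p+1},z)=\no{y(z)\Y(y^p,z)}.
\end{equation}
The expected commutator $C$ and the error $\Omega$ are the bilinear maps on $L$ given by
\[C(a(m),b(n))=\sum_{j\geq0}\binom mj\gamma_j(a,b)_{m+n-j},\qquad \Omega(x,x')=[\rho(x),\rho(x')]-C(x,x').\]

\begin{lemma}\label{alt}
The maps $C$ and $\Omega$ are antisymmetric.
\end{lemma}

\begin{proof}
The Leibniz rule for normally ordered products gives $\Y(Du,z)=\partial_z\Y(u,z)$, hence $(D^iu/i!)_n=(-1)^i\binom niu_{n-i}$. By \eqref{datum},
\[C(b(n),a(m))=-\sum_{i,j\geq0}(-1)^j\binom nj\binom{m+n-j}i\gamma_{i+j}(a,b)_{m+n-i-j}.\]
This equals $-C(a(m),b(n))$, because $\sum_j\binom nj(-s)^j(1+s)^{m+n-j}=(1+s)^m$ in $\C[[s]]$.
\end{proof}

\subsection{Modes of the generators}
We now impose just enough of the equation $\Omega=0$ to determine $\rho$.

\begin{prop}\label{construct}
There is a unique homogeneous $\rho$ such that, for all $x\in L$, $y\in L_{<0}$ and $p\in\N$,
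\begin{gather}
\rho(L_{\geq0})\one=0,\qquad \rho(y)y^p=y^{p+1},\label{norm}\\
\Omega(x,y)y^p=0.\label{radial}
\end{gather}
It has the following properties.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item For a symbol $x$, the operator $\rho(x)-\ell(x)$ has order $\leq\deg x-1$. For $u\in E_d$, the operators $u_n$ have order $\leq d$.
\item $[D,\rho(x)]=\rho(Dx)$ for all $x\in L$.
\item $\Y(u,z)\one=e^{zD}u$ and $\Omega(x,x')\one=0$ for all $u\in P_A$ and $x,x'\in L$. Moreover, $a_jb=\gamma_j(a,b)$ for $a,b\in S$ and $j\in\N$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\rho=\ell+r$. Condition \eqref{norm} says that $r(x)\one=0$ and $r(y)y^p=0$. If it holds, then for a symbol $x$,
\[\Omega(x,y)y^p=r(x)y^{p+1}-r(y)\ell(x)y^p-\rho(y)r(x)y^p-C(x,y)y^p.\]
By \eqref{polar} with $T=r$, condition \eqref{radial} then becomes the recursion
\begin{equation}\label{rec}
r(x)\one=0,\qquad \Big(1+\frac{\epsilon(x)}{p+1}\Big)\,r(x)y^{p+1}=\rho(y)\,r(x)y^p+C(x,y)y^p .
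\end{equation}
Conversely, if \eqref{rec} holds, then by linearity we may take $x=y$ in it. Since $C(y,y)=0$, induction on $p$ gives $r(y)y^p=0$. So \eqref{norm} and \eqref{radial} together are equivalent to \eqref{rec}.

We solve \eqref{rec} for $r(x)v$, with $x$ a symbol and $v$ a monomial, by induction on $N=\deg x+\deg v$. We show at the same time that $r(x)v$ lies in $E_{N-1}$ and has weight $\wt x+\wt v$. Suppose this has been done below $N$. For monomials $u$ and $v'$, formula \eqref{fields} expresses $u_nv'$ as a linear combination of terms $\rho(x_1)\cdots\rho(x_q)v'$ with $\sum\deg x_i=\deg u$. If $\deg u+\deg v'<N$, these terms are already defined and lie in $E_{\deg u+\deg v'}$. Only finitely many are nonzero, since $P_A$ has no negative weights. By \eqref{drop}, the right side of \eqref{rec} in total degree $N$ is therefore already defined. It lies in $E_{N-1}$ and has the required weight. This proves existence, uniqueness and (a).

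Statement (b) holds with $\ell$ in place of $\rho$, so we must show that $[D,r(x)]v=r(Dx)v$. We use the same induction. Both $[D,\cdot\,]$ and $\partial_z$ obey the Leibniz rule for normally ordered products, so the induction hypothesis gives $[D,u_n]v'=-nu_{n-1}v'$ when $\deg u+\deg v'<N$. Since $(m+n-j)\binom mj=m\binom{m-1}j+n\binom mj$, it follows that
\[[D,C(x,x')]v'=C(Dx,x')v'+C(x,Dx')v'\qquad\text{if }\deg x+\deg x'+\deg v'\leq N.\]
Thus, in total degree $N$, $D$ acts on the right side of \eqref{rec} by the Leibniz rule in $x$ and the $y$'s. The same is then true of the left side, which is the claim.

For (c), formulas \eqref{fields} and \eqref{norm} give $\Y(y^p,z)\one=y^+(z)^p\one=(e^{zD}y)^p=e^{zD}y^p$. In particular $u_n\one=0$ for $n\geq0$, so $\Omega(x,x')\one=0$ when $x,x'\in L_{\geq0}$. If $x$ or $x'$ lies in $L_{<0}$, the same follows from \eqref{radial} with $p=0$ and Lemma \ref{alt}. Finally, for $j\geq 0$ we have $a_jb=[a_j,b_{-1}]\one=C(a(j),b(-1))\one=\gamma_j(a,b)$.
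\end{proof}

From now on, $\rho$ and $\Y$ denote the maps attached to $\gamma$ by Proposition \ref{construct}.

\begin{lemma}\label{unique}
Let $Y'$ be a structure of graded vertex algebra over $A$ on $P_A$, with vacuum $\one$ and translation operator $D$. Let $\rho'(a(n))$ be the $n$-th mode of $Y'(a,z)$, and suppose that $\rho'(y)y^p=y^{p+1}$ for all $y\in L_{<0}$ and $p\in\N$. Then $\gamma_j(a,b)=\rho'(a(j))b$ is an OPE datum, and $Y'=\Y$.
\end{lemma}

\begin{proof}
By \eqref{skew}, $\gamma$ is an OPE datum. By \eqref{iter}, $Y'$ is obtained from $\rho'$ by \eqref{fields}. By \eqref{comm}, the error $\Omega$ of $\rho'$ is zero. Hence $\rho'=\rho$ by uniqueness.
\end{proof}

\section{The commutator formula}

\subsection{The commutator condition and the induction hypothesis}

\begin{thm}\label{PBW}
The map $\Y$ makes $P_A$ a graded vertex algebra over $A$, with vacuum $\one$ and translation operator $D$, if and only if
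\begin{equation}\label{Jac}
[a_m,b_n]c=\sum_{j\geq0}\binom mj(a_jb)_{m+n-j}c\qquad\text{for all }a,b,c\in S\text{ and }m,n\in\N.
\end{equation}
\end{thm}

For $A=\C$ this is a form of the theorem of De Sole and Kac \cite{DK}. The condition is necessary by \eqref{comm}. We assume it for the rest of this section, and prove the following statement by induction on $k\geq1$:
\begin{equation}\tag{$H_k$}
\Omega(x,x')\text{ has order }\leq\deg x+\deg x'-k\text{ for all symbols }x,x'.
\end{equation}
Statement $(H_1)$ follows from Proposition \ref{construct}(a) and \eqref{drop}, since the operators $\ell(x)$ commute.

\subsection{Consequences of the induction hypothesis}

\begin{lemma}\label{Rees}
Assume $(H_k)$. For $u\in E_d$, $v\in E_e$ and $m,n\in\Z$, the operator
\[[u_m,v_n]-\sum_{j\geq0}\binom mj(u_jv)_{m+n-j}\]
has order $\leq d+e-k$.
\end{lemma}

\begin{proof}
Let $R=\bigoplus_N\hbar^NE_N\subset P_A[\hbar]$ and $G=R/\hbar^kR$. If $X$ has order $\leq d$, then $\hbar^dX$ acts on $G$, and it acts as zero exactly when $X$ has order $\leq d-k$.

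We apply Theorem \ref{exist}, over $A[\hbar]$, to the fields $\hbar^{\deg a}a(z)$ on $G$. By $(H_k)$, the commutator of $\hbar^{\deg a}a(z)$ and $\hbar^{\deg b}b(w)$ on $G$ is
\[\sum_{j\geq0}\hbar^{\deg a+\deg b}\,\Y(\gamma_j(a,b),w)\,\frac{\partial_w^j}{j!}\sum_{m\in\Z}z^{-m-1}w^m.\]
The sum over $j$ is finite, so it is killed by a power of $z-w$. Translation covariance is Proposition \ref{construct}(b). The vacuum and spanning conditions follow from \eqref{norm}. So $G$ is a vertex algebra over $A[\hbar]$.

By \eqref{iter}, \eqref{fields} and \eqref{norm}, the vertex operator of the class of $\hbar^du$ is $\hbar^d\Y(u,z)$ for every $u\in E_d$. The lemma is now formula \eqref{comm} in $G$ for the classes of $\hbar^du$ and $\hbar^ev$.
\end{proof}

The next lemma is the only place where \eqref{Jac} is used. Its bound is one step better than the one that $(H_k)$ gives directly.

\begin{lemma}\label{Bianchi}
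Assume $(H_k)$. For symbols $x,x',x''$ of total degree $d$, the operator
\begin{equation}\label{cyclic}
[\rho(x),\Omega(x',x'')]+[\rho(x'),\Omega(x'',x)]+[\rho(x''),\Omega(x,x')]
\end{equation}
has order $\leq d-k-1$.
\end{lemma}

\begin{proof}
By the Jacobi identity for operators and Lemma \ref{alt}, \eqref{cyclic} is the negative of
\[J=[\rho(x),C(x',x'')]-[\rho(x'),C(x,x'')]-[C(x,x'),\rho(x'')].\]
Let $x=a(l)$, $x'=b(m)$, $x''=c(n)$ and $s=l+m+n$. By \eqref{drop}, each bracket involves modes of two vectors whose degrees add up to at most $d-1$. Modulo operators of order $\leq d-1-k$, Lemma \ref{Rees} and Proposition \ref{construct}(c) therefore give
\begin{align*}
[\rho(x),C(x',x'')]-[\rho(x'),C(x,x'')]&\equiv\sum_{i,j\geq0}\binom li\binom mj\big([a_i,b_j]c\big)_{s-i-j},\\
[C(x,x'),\rho(x'')]&\equiv\sum_{\alpha,\beta\geq0}\binom l\alpha\binom{l+m-\alpha}\beta\big((a_\alpha b)_\beta c\big)_{s-\alpha-\beta}.
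\end{align*}
The right sides are equal, by \eqref{Jac} and Vandermonde's identity
\[\sum_{i+j=\alpha+\beta}\binom li\binom i\alpha\binom mj=\binom l\alpha\binom{l+m-\alpha}\beta.\]
Hence $J\equiv0$.
\end{proof}

\subsection{The inductive step}

\begin{proof}[Proof of Theorem \ref{PBW}]
Assume $(H_k)$. For symbols $x,x'$, let $\theta(x,x')$ be the component of $\Omega(x,x')$ that raises the degree by exactly $\deg x+\deg x'-k$, and extend $\theta$ bilinearly to $L$. Then $\theta$ is antisymmetric, and $(H_{k+1})$ says that $\theta=0$. Taking leading components in Proposition \ref{construct}(c), in \eqref{radial} and in Lemma \ref{Bianchi}, we obtain, for symbols $x,x'$ and all $y\in L_{<0}$,
\begin{gather*}
\theta(x,x')\one=0,\qquad \theta(x,y)y^p=0\quad(p\in\N),\\
[\ell(x),\theta(x',y)]+[\ell(x'),\theta(y,x)]+[\ell(y),\theta(x,x')]=0.
\end{gather*}
We show by induction on $p$ that all values of $\theta$ vanish on $\Sym^p(L_{<0})$. The first identity is the case $p=0$. Given the case $p$, the third identity applied to $y^p$ reads
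\[\theta(x',y)\ell(x)y^p+\theta(y,x)\ell(x')y^p+\theta(x,x')y^{p+1}=0.\]
The second identity allows us to use \eqref{polar} with $T=\theta(x',\cdot\,)$ and with $T=\theta(\,\cdot\,,x)$. This gives
\[\Big(1+\frac{\epsilon(x)+\epsilon(x')}{p+1}\Big)\,\theta(x,x')y^{p+1}=0,\]
which is the case $p+1$. So $\theta=0$, and $(H_{k+1})$ holds.

Since $(H_k)$ holds for all $k$ and $E_N=0$ for $N<0$, we have $\Omega=0$. Theorem \ref{exist} now applies to the fields $a(z)$ on $P_A$, just as it did on $G$. The resulting vertex operator is $\Y$ by \eqref{iter}, \eqref{fields} and \eqref{norm}. It is graded because $\rho$ is homogeneous.
\end{proof}

\begin{rema}\label{order}
In Lemma \ref{Bianchi} it is enough to know \eqref{Jac} modulo $E_{d-k-1}$, where $d=\deg a+\deg b+\deg c$. Since $G$ is a vertex algebra, an application of \eqref{comm} or \eqref{iter} inside an expression of total degree less than $d$ is valid modulo this subspace. So Theorem \ref{PBW} remains true if the terms of \eqref{Jac} are first rewritten by such applications. In particular, the order in which the factors of a monomial are processed does not matter.
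\end{rema}

\section{Classification of first-order deformations}

We now identify $V$ with $P$ by Lemma \ref{symm} and take $A=\C[t]/(t^2)$, so that $V^t=P_A$. The notation $u_n$ again refers to the modes of $Y$.

\subsection{Normalized cocycles}
Put $a(n)^{def}=a^{def}_n$ and extend linearly to $L$. A cocycle $Y_1$ is \emph{normalized} if
\[y^{def}y^p=0\qquad\text{for all }y\in L_{<0}\text{ and }p\in\N.\]
Equivalently, the modes of $Y^t$ satisfy \eqref{norm}, so that the symmetrized monomials are not deformed.

\begin{lemma}\label{gauge}
Let $Y_1$ be a cocycle and $g:S\to V$ a weight-preserving map. There is a unique admissible $\phi$ extending $g$ such that $Y_1+Y_\phi$ is normalized.
\end{lemma}

\begin{proof}
Let $\tilde\rho(a(n))$ be the $n$-th mode of $Y^t(a+tg(a),z)$. If $\phi$ is admissible and extends $g$, the isomorphism $1+t\phi$ carries the modes of $a$ for $Y^t+tY_\phi$ to the operators $\tilde\rho(a(n))$. So $Y_1+Y_\phi$ is normalized if and only if
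\begin{equation}\label{phi}
(1+t\phi)(y^p)=\tilde\rho(y)^p\one\qquad\text{for all }y\in L_{<0}\text{ and }p\in\N.
\end{equation}
The right side is $y^p$ modulo $t$, so \eqref{phi} defines a unique linear map $\phi$. This map preserves weights, kills $\one$ and extends $g$. It commutes with $D$ because $[D,\tilde\rho(y)]=\tilde\rho(Dy)$.
\end{proof}

When $Y_1=0$, we denote this map by $\phi_g$.

\subsection{Summary and remarks}
Let $M$ be an OPE datum over $\C$, that is, a family of vectors $M_j(a,b)\in V$ of weight $\wt a+\wt b-j-1$ that satisfies the skew-symmetry \eqref{datum}. Apply Proposition \ref{construct} to the OPE datum
\[\gamma_j(a,b)=a_jb+tM_j(a,b).\]
Modulo $t$, the resulting map $\Y$ is $Y$, by Lemma \ref{unique} applied to $V$. So we may write $\Y=Y+tY_1^M$. The modes $u^{def}_n$ of $Y_1^M$ are computed by the coefficients of $t$ in \eqref{fields} and \eqref{rec}. They depend linearly on $M$ because $t^2=0$, and $a^{def}_jb=M_j(a,b)$ for $j\geq0$. Both sides of \eqref{CC} vanish for large $m+n$, for reasons of weight. Thus \eqref{CC} is a finite linear system for $M$.

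\begin{thm}\label{main}
Let $V$ be freely generated by a finite set $S$ of homogeneous elements of positive weights, and let $M$ range over the OPE data over $\C$.
\begin{enumerate}[leftmargin=*]
\item $Y_1^M$ is a cocycle if and only if the commutator condition \eqref{CC} holds for all $a,b,c\in S$ and $m,n\in\N$. It is then the only normalized cocycle with $a^{def}_jb=M_j(a,b)$ for all $a,b\in S$ and $j\in\N$.
\item Every class in $H^2_{1/2}(V,V)$ is represented by such a cocycle $Y_1^M$.
\item $Y_1^M$ is a coboundary if and only if there is a weight-preserving map $g:S\to V$ with
\[M_j(a,b)=g(a)_jb+a_jg(b)-\phi_g(a_jb)\qquad(a,b\in S,\ j\in\N).\]
\end{enumerate}
\end{thm}

\begin{proof}
(1) Condition \eqref{Jac} for $\Y$ holds modulo $t$, since $V$ is a vertex algebra. Its coefficient of $t$ is \eqref{CC}. So the first claim is Theorem \ref{PBW}. The cocycle $Y_1^M$ is normalized by \eqref{norm}. By Lemma \ref{unique}, every normalized cocycle equals $Y_1^M$, where $M$ is its singular part on $S$.

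(2) By Lemma \ref{gauge} with $g=0$, every cocycle is cohomologous to a normalized one.

(3) By Lemma \ref{gauge} with $Y_1=0$, the normalized coboundaries are exactly the maps $Y_{\phi_g}$. The displayed family is the singular part of $Y_{\phi_g}$ on $S$.
\end{proof}

\begin{rema}\label{compare}
Parts (1) and (2) give the classification of \cite[Theorem 5.13]{KQ}. There the vector $M_j(a,b)$ of weight zero is written $B(a,b)\one$, and the data are listed for one order of each pair $a,b$. Skew-symmetry supplies the other order, and is also imposed when $a=b$ \cite[Remark 3.5]{KQ}.

The recursions compare as follows. The coefficient of $t$ in \eqref{fields} is the linearized associativity used in \cite[Theorem 3.7]{KQ}. For $x\in L_{\geq0}$, the coefficient of $t$ in \eqref{rec} is the linearized commutator formula, which is rule (5) of \cite[Section 4.1]{KQ}. In both cases we average over the order of the factors, which is immaterial by Remark \ref{order}. For $x\in L_{<0}$ and $p=0$, \eqref{rec} gives
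\[a^{def}_{-m}b=\frac12\sum_{j\geq0}\binom{-m}j\frac{D^{m+j}}{(m+j)!}M_j(a,b)\qquad(m\geq1),\]
which is the regular part used in \cite{KQ}. The one real difference is the case $x\in L_{<0}$, $p\geq1$, where \eqref{rec} replaces rule (4) of \cite[Section 4.1]{KQ}. This case does not enter the evaluation of \eqref{CC} in \cite{KQ} when the singular products of the generators are linear, or for $W_3^c$. So the two commutator conditions are equivalent in all the examples treated there.
\end{rema}

\subsection{Convergence}
The classification did not require any series to converge. For completeness we also prove the convergence asserted in \cite[Theorem 5.1]{KQ}. The multivariable cocycle equation in that theorem then follows by taking the coefficient of $t$ in the locality of $Y^t$. We do not revisit the separate comparison with $H^2_\infty(V,V)$ made in \cite{KQ}.

\begin{prop}
Let $Y_1$ be a normalized cocycle, and let each $Z_i$ be $Y$ or $Y_1$. For $v_1,\dots,v_n,v\in V$ and $v'$ in the graded dual of $V$, the series
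\[\langle v',Z_1(v_1,z_1)\cdots Z_n(v_n,z_n)v\rangle\]
converges absolutely for $|z_1|>\dots>|z_n|>0$ to a rational function with poles only at $z_i=0$ and $z_i=z_j$.
\end{prop}

\begin{proof}
Let $\mathcal O_n$ be the $\C$-algebra generated by the functions $(z_i-z_j)^{-1}$, expanded in $|z_1|>\dots>|z_n|$. Let $\F_n\subset V((z_1))\cdots((z_n))$ be the $\mathcal O_n$-span of the products $(e^{z_1D}v_1)\cdots(e^{z_nD}v_n)$, taken in the commutative algebra $P$. We claim that $A\otimes\F_n$ is also the $A\otimes\mathcal O_n$-span of the series
\[\{v_1,\dots,v_n\}=Y^t(v_1,z_1)\cdots Y^t(v_n,z_n)\one.\]

Let $y=a(-k-1)$, and let $\rho$ give the modes of the generators for $Y^t$. By \eqref{comm}, both $[y^+(z),Y^t(u,w)]$ and $-[y^-(z),Y^t(u,w)]$ equal $\sum_j\binom{-k-1}j(w-z)^{-k-1-j}Y^t(\rho(a(j))u,w)$, expanded in $|w|>|z|$ and in $|z|>|w|$ respectively. In $y^+(z_i)\{v_1,\dots,v_n\}$, move $y^+(z_i)$ to the $i$-th place, apply \eqref{iter} there, and move the resulting $y^-(z_i)$ to the vacuum. We obtain
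\[y^+(z_i)\{v_1,\dots,v_n\}=\{\dots,\rho(y)v_i,\dots\}+\sum_{l\neq i}\sum_{j\geq0}\binom{-k-1}j\frac{\{\dots,\rho(a(j))v_l,\dots\}}{(z_l-z_i)^{k+j+1}}.\]
Now let the $v_i$ be monomials. By \eqref{norm}, the product $(e^{z_1D}v_1)\cdots(e^{z_nD}v_n)$ is obtained from $\one=\{\one,\dots,\one\}$ by applying the operators $y^+(z_i)$, for all $i$ and all factors $y$ of $v_i$, and averaging over their orders. By the last formula and Proposition \ref{construct}(a), it equals $\{v_1,\dots,v_n\}$ plus an $A\otimes\mathcal O_n$-combination of series $\{u_1,\dots,u_n\}$ of smaller total degree. The claim follows by induction on the total degree.

By the claim, $Y^t(u,z_1)$ maps $A\otimes\F_{n-1}$, in the variables $z_2,\dots,z_n$, into $A\otimes\F_n$. Hence both $Y(u,z_1)$ and $Y_1(u,z_1)$ map $\F_{n-1}$ into $\F_n$. It follows that
\[Z_1(v_1,z_1)\cdots Z_n(v_n,z_n)e^{z_{n+1}D}v\in\F_{n+1}.\]
The pairing of $v'$ with an element of $\F_{n+1}$ is an $\mathcal O_{n+1}$-combination of polynomials. Setting $z_{n+1}=0$ finishes the proof.
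\end{proof}

\section{Examples}

\subsection{Universal Virasoro VOA}
Let $V=Vir_c$ and $S=\{\omega\}$. By weights and skew-symmetry, an OPE datum has the form
\[M_0(\omega,\omega)=\mu D\omega,\qquad M_1(\omega,\omega)=2\mu\omega,\qquad M_2(\omega,\omega)=0,\qquad M_3(\omega,\omega)=\beta\one.\]
Every such datum satisfies \eqref{CC}, since it is realized by the generator $(1+t\mu)\omega$ of the Virasoro vertex algebra over $A$ with central charge $c+2t(\beta-\mu c)$. Theorem \ref{main}(3), with $g(\omega)=\mu\omega$, shows that the coboundaries are the data with $\beta=\mu c$. We recover the result $\dim H^2_{1/2}(Vir_c,Vir_c)=1$ of \cite[Section 6.1]{KQ}.

\subsection{Universal affine VOA}\label{sl2}
This example shows why rule (4) of \cite[Section 4.1]{KQ} has to be replaced. Let $V=V^l(\mathfrak{sl}_2)$, with generators ordered as $e,h,f$. Take $M_0(a,b)=[a,b]$ and $M_1(a,b)=0$. This datum rescales the Lie bracket by $1+t$, so it satisfies \eqref{CC}.

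Let $x,y,y'$ be negative modes of the generators. Both recursions give $x^{def}y\one=\frac12[x,y]\one$. For an ordered monomial $yy'\one$, rule (4) of \cite{KQ} gives
\[x^{def}yy'\one=\tfrac12[x,yy']\one+\tfrac14[[x,y],y']\one.\]
With this formula and $f_{-1}h=h_{-1}f+2f_{-2}\one$, one finds
\[[e^{def}_{-1},f_{-1}]h+[e_{-1},f^{def}_{-1}]h=h_{-2}h-\tfrac12h_{-3}\one.\]
For a cocycle, \eqref{comm} requires the value $h_{-2}h+h^{def}_{-2}h=h_{-2}h$. The recursion \eqref{rec} gives instead
\[x^{def}yy'\one=\tfrac12[x,yy']\one+\tfrac16\big([[x,y],y']+[[x,y'],y]\big)\one,\]
which yields the required value.

\end{document}
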